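\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\m}{\mathbf{m}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Separating half of the points from their images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a transitive group $G$ of degree $n$, let $\m(G)$ be the least size of a set that meets all of its images under $G$. Barbieri, Lek\v{s}e, Poto\v{c}nik and Rekv\'enyi proved that the groups of degree $n>24$ with $\m(G)=\lceil (n+1)/2\rceil$ fall into three families built from alternating and symmetric groups. We give a short proof of this theorem that needs no computer. In even degree it rests on a divisibility condition, which explains the number $24$ and avoids the classification of finite simple groups.
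\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Split the $24$ points permuted by the Mathieu group $M_{24}$ into two halves. However this is done, some element of the group exchanges the halves. The alternating and symmetric groups of even degree clearly share this property, but beyond degree $24$ no other primitive group does. These facts were established by Barbieri, Lek\v{s}e, Poto\v{c}nik and Rekv\'enyi \cite{BLPR} in their study of the following notion.

\begin{de}
Let $G$ be a transitive permutation group on a set $\Omega$ of finite size $n\ge2$. A set $A\subseteq\Omega$ is \emph{self-separable} if $A\cap A^g=\emptyset$ for some $g\in G$. The least size of a set that is not self-separable is denoted by $\m(G)$.
\end{de}

A self-separable set has at most $n/2$ points, and so
\begin{equation}\label{eq:upper}
\m(G)\le\left\lceil\frac{n+1}{2}\right\rceil .
\end{equation}
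We say that $G$ \emph{meets the upper bound} if equality holds, that is, if every set of at most $n/2$ points is self-separable.

The classification of these groups is stated in \cite[Section~2.1]{BLPR} and proved in \cite[Section~7]{BLPR}, and we know of no other proof. For primitive groups, a lower bound on $|G|$ is compared there with Mar\'oti's upper bound, which depends on the classification of finite simple groups. This leaves the primitive groups of degree at most $146$. They are taken from a database and tested by computer, with an additional random search for $\AGL_5(2)$. The imprimitive case uses the classification of highly homogeneous groups.

In even degree, we look at the prime divisors of $|G|$ instead of its size. A theorem of Jordan then settles all degrees above $24$ at once. In odd degree, a short argument about graphs shows that $G$ is $2$-homogeneous, and the few families that remain are excluded by hand.

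\section{Results}\label{sec:results}

\subsection{Groups meeting the upper bound}
Our aim is a new proof of the following theorem. It is given in Section~\ref{sec:main}.

\begin{thmx}[Barbieri, Lek\v{s}e, Poto\v{c}nik and Rekv\'enyi]\label{thm:main}
Let $G$ be a transitive permutation group of degree $n$ on $\Omega$ that meets the upper bound. Then one of the following holds.
\begin{enumerate}[$(a)$]
\item $G$ is primitive. If $n>24$, then $G$ contains $\Alt(\Omega)$.
\item $G$ is imprimitive, with $n/2$ blocks of size $2$. If $n>24$, then $G$ induces $\Alt(n/2)$ or $\Sym(n/2)$ on the set of blocks.
\item $G$ is imprimitive, with two blocks of size $n/2$. If $n>24$, then the stabiliser of a block induces $\Alt(n/2)$ or $\Sym(n/2)$ on that block.
\end{enumerate}
\end{thmx}

\subsection{A divisibility condition}
If $G$ is $t$-homogeneous, that is, transitive on $t$-subsets, then $\binom nt$ divides $|G|$, and hence $n-t+1$ divides $t!\,|G|$. Our main observation, proved in Section~\ref{sec:div}, is that for odd $t$ this conclusion does not require homogeneity.

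\begin{thmx}\label{thm:div}
Let $G$ be a transitive group of even degree $n$ that meets the upper bound. Then $n-t+1$ divides $t!\,|G|$ for every odd $t$ with $1\le t\le n/2$.
\end{thmx}

We shall take $n-t+1=2p$, where $p$ is a prime with $2p+3\le n\le 3p-2$. The largest $n$ for which no such prime exists is $24$.

Several ingredients are borrowed. Choosing a prime in a suitable interval is the method of Beaumont and Peterson \cite{BP} for set-transitive groups. The functions used to prove Theorem~\ref{thm:div} are the standard null designs \cite{GJ}. Their behaviour under complementation also underlies the known fact that a self-complementary $2s$-design is a $(2s+1)$-design \cite{Alltop}. For related work on orbits on subsets, see \cite{BH,CNS} and especially Mnukhin and Siemons \cite{MS}, whose inequalities between orbit numbers depend on the prime divisors of $|G|$. From \cite{BLPR} we take the count in Lemma~\ref{lem:order} and the test sets in Section~\ref{sub:imprimitive}, and we include their proofs.

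The classification of finite simple groups enters only through the list of $2$-homogeneous groups of odd degree (Theorem~\ref{thm:list}). This leaves the following open.

\begin{question}
Can Theorem~\ref{thm:main} be proved for primitive groups of odd degree without the classification of finite simple groups?
\end{question}

\subsection{The converse}
Theorem~\ref{thm:main} gives only a necessary condition. Above degree $24$ it is easily made exact, as we show in Section~\ref{sec:converse}.

\begin{thmx}\label{thm:converse}
Let $G$ be a transitive group of degree $n>24$ satisfying $(a)$, $(b)$ or $(c)$. Then $G$ fails to meet the upper bound if and only if $(b)$ holds, $n/2$ is odd and $G\le\Alt(\Omega)$.
\end{thmx}

\begin{remark}
In \cite{BLPR}, Theorem~\ref{thm:main} is accompanied by lemmas listing the individual groups. Theorem~\ref{thm:converse} replaces these lists for $n>24$. It also covers the two transitive subgroups of index $2$ in $\Sym(n/2)\wr C_2$, which appear to be missing from the lists in this range. We neither use nor repeat the computer enumeration of the groups of degree at most $24$.
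\end{remark}

\section{Proof of Theorem~\ref{thm:div}}\label{sec:div}

Write $n=2k$, and fix a $t$-subset $T=\{\alpha_1,\dots,\alpha_t\}$ of $\Omega$. For every tuple $\beta=(\beta_1,\dots,\beta_t)$ of distinct points outside $T$, and every $S\subseteq\Omega$ with characteristic function $\chi_S$, put
\[
f_\beta(S)=\prod_{i=1}^t\bigl(\chi_S(\alpha_i)-\chi_S(\beta_i)\bigr).
\]
Thus $f_\beta(S)\ne0$ if and only if $S$ contains exactly one point of each pair $\{\alpha_i,\beta_i\}$. We evaluate $\sum_\beta\sum_{g\in G}f_\beta(T^g)$ in two ways.

\smallskip
\noindent\textsc{The sum over $g$.}
As $t$ is odd, $f_\beta(\Omega\setminus A)=-f_\beta(A)$ for every $A\subseteq\Omega$. Each $k$-subset lies in the same $G$-orbit as its complement, and therefore
\begin{equation}\label{eq:half}
\sum_{g\in G}f_\beta(A^g)=0\qquad\text{whenever }|A|=k.
\end{equation}
Next, every $t$-subset $S$ satisfies
\begin{equation}\label{eq:down}
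\sum_{A\supseteq S,\ |A|=k}f_\beta(A)=\binom{n-2t}{k-t}f_\beta(S).
\end{equation}
Indeed, if $S$ meets all $t$ pairs, then the nonzero terms come from the sets $A$ that avoid the other $t$ points of the pairs, and each of them equals $f_\beta(S)$. If $S$ misses a pair, then transposing that pair permutes the sets $A$ and changes the sign of $f_\beta$, so both sides vanish.

Put $S=T^g$ in \eqref{eq:down} and sum over $g$. The left-hand side becomes the sum of the expressions \eqref{eq:half} over all $k$-subsets $A\supseteq T$. Hence
\begin{equation}\label{eq:zero}
\sum_{g\in G}f_\beta(T^g)=0\qquad\text{for every }\beta.
\end{equation}

\smallskip
\noindent\textsc{The sum over $\beta$.}
Let $S$ be a $t$-subset, and let $j=|S\setminus T|=|T\setminus S|$. We have $f_\beta(S)\neq0$ precisely when the $j$ entries $\beta_i$ with $\alpha_i\notin S$ are the points of $S\setminus T$ in some order, and then $f_\beta(S)=(-1)^j$. The other $t-j$ entries are arbitrary distinct points among the $n-t-j$ points outside $S\cup T$. So
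\[
\sum_\beta f_\beta(S)=(-1)^j\,j!\prod_{i=j+1}^{t}(n-t+1-i)\equiv(-1)^t\,t!\pmod{n-t+1},
\]
whatever the value of $j$. Taking $S=T^g$, summing over $g$ and comparing with \eqref{eq:zero}, we obtain $t!\,|G|\equiv0\pmod{n-t+1}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $G$ is a transitive group of degree $n$ on $\Omega$ that meets the upper bound. We shall twice use the inequality
\begin{equation}\label{eq:ab}
a+b-1\le \frac{ab}{3}+2\le\frac{ab}{2}\qquad\text{for }a,b\ge3\text{ with }ab\ge12,
\end{equation}
whose first half is $(a-3)(b-3)\ge0$.

\subsection{Primitive groups of even degree}\label{sub:even}
We need two classical results. The first is contained in \cite[Theorems~13.9 and~13.10]{Wielandt}.

\begin{theorem}[Jordan]\label{thm:jordan}
Let $p\ge5$ be a prime. If a primitive group of degree $n$ has an element of order $p$ with one or two cycles of length $p$ and at least three fixed points, then it contains $\Alt(n)$.
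\end{theorem}

\begin{theorem}[Nagura \cite{Nagura}]\label{thm:nagura}
For every integer $x\ge25$, there is a prime between $x$ and $6x/5$.
\end{theorem}

Part $(ii)$ of the next lemma will serve for the imprimitive groups.

\begin{lemma}\label{lem:giant}
A primitive group $H$ of degree $n$ contains $\Alt(n)$ in each of the following cases:
\begin{enumerate}[$(i)$]
\item $n>24$ is even, and $n-t+1$ divides $t!\,|H|$ for all odd $t$ with $1\le t<n/2$;
\item $n>12$, and $n-t+1$ divides $t!\,|H|$ for all $t$ with $1\le t<n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=1$ if $14\le n\le24$, and let $r=2$ otherwise. We choose a prime $p\ge5$ with
\[
rp+3\le n\le(r+1)p-2 .
\]
For $n\ge73$, it is provided by Theorem~\ref{thm:nagura} with $x=\lceil(n+2)/3\rceil$, since then $2p+3\le\frac45(n+4)+3\le n$. For smaller $n$, we take it from the following table.
\[
\begin{array}{ccccccccc}
\toprule
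n&13&14\text{--}19&20\text{--}24&25\text{--}31&32\text{--}37&38\text{--}49&50\text{--}67&68\text{--}72\\
\midrule
p&5&11&17&11&13&17&23&29\\
\bottomrule
\end{array}
\]
Put $t=n+1-rp$. Then $0<t<p$ and $t<n/2$, and in case $(i)$ the integer $t$ is odd. So $rp$ divides $t!\,|H|$, and hence $p$ divides $|H|$. An element of order $p$ has at most $r$ cycles of length $p$, because $n<(r+1)p$. It therefore fixes at least $n-rp\ge3$ points, and Theorem~\ref{thm:jordan} applies.
\end{proof}

If $G$ is primitive of even degree $n>24$, then Theorem~\ref{thm:div} and Lemma~\ref{lem:giant}$(i)$ give $\Alt(\Omega)\le G$, as required.

\subsection{Primitive groups of odd degree}\label{sub:odd}
In this subsection, $G$ is primitive and $n=2k+1\ge25$. For $g\in G$, let $s(g)$ be the number of $k$-subsets $A$ with $A\cap A^g=\emptyset$. Since every $k$-subset is self-separable,
\begin{equation}\label{eq:count}
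\sum_{g\in G}s(g)\ge\binom nk .
\end{equation}

\begin{lemma}\label{lem:order}
If $s(g)\ne0$, then $g$ has exactly one cycle of odd length, fixed points included. If this length is $\ell$ and there are $c$ other cycles, then $s(g)=\ell\,2^c\le2^{k+1}$. Consequently $|G|>n^2$, and $|G|>n^4$ if $n\ge65$.
\end{lemma}

\begin{proof}
The condition $A\cap A^g=\emptyset$ says that no point of $A$ is followed in its cycle by a point of $A$. So $A$ contains at most half of each cycle. If $|A|=k$, then there is just one odd cycle, and $A$ contains $(\ell-1)/2$ of its points and half of every other cycle. There are $\ell$ choices in the odd cycle and two in each of the others. Moreover, $\ell\,2^c\le\ell\,2^{(n-\ell)/2}\le2^{k+1}$.

By \eqref{eq:count}, we get $|G|\ge b_n:=\binom nk/2^{k+1}$. Now
\[
b_{25}=\frac{5200300}{8192}>25^2,\qquad b_{65}\ge\frac{2^{65}}{66\cdot2^{33}}>65^4,
\]
and $b_{n+2}/b_n=(2k+3)/(k+2)>3/2>(1+2/n)^4$. The last claim follows by induction.
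\end{proof}

\begin{lemma}\label{lem:2hom}
The group $G$ is $2$-homogeneous.
\end{lemma}

\begin{proof}
Otherwise, some orbit of $G$ on $2$-subsets contains at most half of them. It is the edge set of a vertex- and edge-transitive graph $\Gamma$ of valency $d$, where $1\le d\le k$. Write $\Gamma(v)$ for the set of neighbours of $v$, and put $\Gamma[v]=\Gamma(v)\cup\{v\}$. The conditions $\Gamma(u)=\Gamma(v)$ and $\Gamma[u]=\Gamma[v]$ define $G$-invariant equivalence relations. Neither is universal, so by primitivity each of them implies $u=v$.

Fix a vertex $v$. Let $I$ be a maximal independent subset of
\[
R=\{u\in\Omega\mid\Gamma[u]\cap\Gamma[v]=\emptyset\},
\]
and let $A=\Gamma[v]\cup I$. The vertices of $I$ have no neighbours in $A$. Every set $\Gamma[u]$ meets $A$: it meets $\Gamma[v]$ if $u\notin R$, and it meets $I$ if $u\in R$, by maximality. Since $A^g\supseteq\Gamma[v^g]$ for all $g\in G$, the set $A$ is not self-separable. Hence $|A|\ge k+1$.

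\smallskip
\noindent\textsc{Suppose that $\Gamma$ has no triangle.}
Then $A\setminus\{v\}$ is independent. A $k$-subset of it has a disjoint image, so the deletion of some vertex makes $\Gamma$ bipartite. By transitivity, so does the deletion of any vertex. But $\Gamma$ is not bipartite, being regular of positive valency and odd order. A shortest odd cycle therefore passes through every vertex, and it has no chords. Thus $\Gamma$ is a cycle and $|G|\le2n$, contrary to Lemma~\ref{lem:order}.

\smallskip
\noindent\textsc{Suppose that $\Gamma$ has a triangle.}
Then every edge lies in a triangle. As $\Gamma(v)$ is self-separable, $\Gamma(u)\cap\Gamma(v)=\emptyset$ for some $u$. This vertex is neither equal nor adjacent to $v$, so $u\in R$ and $I\ne\emptyset$. As $\Omega\setminus A$ is self-separable, $A\cup A^g=\Omega$ for some $g\in G$.

Put $w=v^g$, and let $y\in I$. Then $\Gamma(y)\subseteq\Omega\setminus A\subseteq A^g=\Gamma[w]\cup I^g$. Each vertex of $\Gamma(y)$ has a neighbour in $\Gamma(y)$, whereas the vertices of $I^g$ have no neighbours in $A^g$. Hence $\Gamma(y)\subseteq\Gamma[w]$. Comparing sizes, we find that $\Gamma[y]=\Gamma[w]$ if $y$ and $w$ are adjacent, and that $\Gamma(y)=\Gamma(w)$ if they are not. So $y=w$, which proves that $I=\{v^g\}$.

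The same argument applies to $g^{-1}$, and gives $I^g=\{v\}$. Therefore $\Omega=A\cup A^g=\Gamma[v]\cup\Gamma[w]$. This last union is disjoint because $w\in R$. So $n=2(d+1)$ is even, a contradiction.
\end{proof}

We can now read the candidates from the list of $2$-transitive groups \cite[Section~5]{Cameron}, bearing in mind that the other $2$-homogeneous groups are affine \cite{Kantor}.

\begin{theorem}\label{thm:list}
A $2$-homogeneous group of odd degree $n\ge25$ that does not contain $\Alt(n)$ is permutation isomorphic to a subgroup of one of the following, in its usual $2$-transitive action:
\begin{enumerate}[$(i)$]
\item $\AGL_d(p)$, where $p$ is an odd prime and $n=p^d$;
\item $\PGammaL_d(q)$, where $d\ge3$ and $n=(q^d-1)/(q-1)$;
\item $\Aut(\PSL_2(q))$, $\Aut(\mathrm{Sz}(q))$ or $\Aut(\mathrm{PSU}_3(q))$, where $q=2^f$ and $n$ is $q+1$, $q^2+1$ or $q^3+1$, respectively.
\end{enumerate}
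\end{theorem}

In case $(i)$, Lemma~\ref{lem:order} forces $d\ge2$. The union of an affine hyperplane and a line not parallel to it meets every affine hyperplane, so it is not self-separable. Yet it has only $p^{d-1}+p-1\le n/2$ points, by \eqref{eq:ab}.

In case $(ii)$, any two hyperplanes meet, so a hyperplane is not self-separable. Yet it has only $(n-1)/q<n/2$ points.

In case $(iii)$, the three groups have orders $fq(q-1)n$, $fq^2(q-1)n$ and $2fq^3(q^2-1)n$, all less than $n^4$. So $n<65$ by Lemma~\ref{lem:order}. As $n-1$ is a power of $2$, this leaves $n=33$ and $G\le\PGammaL_2(32)$. The latter group has order less than $2^{18}$, and it has $1023$ involutions. Its nonidentity elements fix at most three points, since the stabiliser of $0,1,\infty$ is $\Aut(\mathbb F_{32})$, of order $5$. Hence an element $g$ with $g^2\ne1$ has at most one cycle of length $2$. If $s(g)\neq0$, this gives $\ell+4c-2\le33$ in the notation of Lemma~\ref{lem:order}. Since $\ell/4\le2^{\ell/4}$, we get $s(g)\le\ell\,2^{(35-\ell)/4}<2^{11}$. Thus
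\[
\sum_{g\in G}s(g)<2^{10}\cdot2^{17}+2^{18}\cdot2^{11}<10^9<\binom{33}{16},
\]
contrary to \eqref{eq:count}.

All three cases are impossible, and so $\Alt(\Omega)\le G$.

\subsection{Imprimitive groups}\label{sub:imprimitive}
Let $\Sigma$ be a system of $b$ blocks of size $a$ for $G$, where $a,b\ge2$. A block together with one point from every other block meets all of its images, and has $a+b-1$ points. By \eqref{eq:ab}, we have $a=2$, or $b=2$, or $a=b=3$. The last case does not occur, because two points from each of two blocks would form a $4$-set that meets all of its images.

This proves the theorem for $n\le24$, so let $n=2m$ with $m>12$. Let $H$ be the group of degree $m$ induced on $\Sigma$ if $a=2$, and induced on a block by its stabiliser if $b=2$. We claim that $H$ is $t$-homogeneous whenever $1\le t<m/2$.

\smallskip
\noindent\textsc{Suppose that $a=2$.}
Let $X$ and $Y$ be disjoint $t$-subsets of $\Sigma$. Form an $m$-set from both points of each block in $X$ and one point of each block outside $X\cup Y$. An element mapping this set to its complement maps $X$ to $Y$. Now, two $t$-subsets of $\Sigma$ that differ in one element are both disjoint from some third $t$-subset, as $2t+1\le m$. So they lie in the same orbit, and the claim follows by changing one element at a time.

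\smallskip
\noindent\textsc{Suppose that $b=2$.}
Write $\Sigma=\{B,C\}$, and fix a $t$-subset $Y$ of $C$. For every $t$-subset $X$ of $B$, some $g\in G$ maps $X\cup(C\setminus Y)$ to its complement $(B\setminus X)\cup Y$. As $t\ne m-t$, the element $g$ exchanges $B$ and $C$, and so $X^g=Y$. Thus any two $t$-subsets of $B$ are related by an element of $G$, which must stabilise $B$.

\smallskip
By the claim, $H$ is $2$-homogeneous and hence primitive, and $\binom mt$ divides $|H|$ for all $t<m/2$. Lemma~\ref{lem:giant}$(ii)$ yields $\Alt(m)\le H$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

Case $(a)$ is clear, so let $n=2m$ with $m>12$, and let $A$ be an $m$-subset of $\Omega$. We must decide whether $A$ can be mapped to $\Omega\setminus A$. Note that $\Alt(m)$ is transitive on the ordered partitions of $m$ points into at most four parts of prescribed sizes, because some transposition preserves such a partition.

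\smallskip
\noindent\textsc{Suppose that $(c)$ holds.}
Let $B$ and $C$ be the blocks, and let $g\in G$ exchange them. The derived subgroup $N$ of $G_B$ is normal in $G$, and it projects onto both $\Alt(B)$ and $\Alt(C)$. By Goursat's lemma, $N$ is either $\Alt(B)\times\Alt(C)$ or the graph of an isomorphism between the factors. We show that $A^g$ and $\Omega\setminus A$ lie in the same $N$-orbit.

In the first case, this holds because they have equally many points in each block. In the second case, the isomorphism is induced by a bijection $B\to C$, as $m>6$. This bijection splits $\Omega$ into $m$ pairs. Two points are paired exactly when they have the same stabiliser in $N$, so $g$ permutes the pairs. A subset of $\Omega$ sorts the pairs into four classes, according to whether it contains both points, neither, only the one in $B$, or only the one in $C$. For $A$, the class sizes have the form $(x,x,y,z)$. For both $A^g$ and $\Omega\setminus A$, they are $(x,x,z,y)$, and the assertion follows.

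\smallskip
\noindent\textsc{Suppose that $(b)$ holds.}
To \emph{flip} a block is to exchange its two points. Let $E$ be the group of all products of an even number of flips. It has two orbits on the transversals of the blocks, and a transversal lies in the same orbit as its complement if and only if $m$ is even. An element of $C_2\wr\Sym(m)$ that stabilises a transversal is even, so the two orbits are exchanged precisely by the odd elements. Hence, if $m$ is odd and $G\le\Alt(\Omega)$, no transversal is self-separable. From now on, assume that $m$ is even or $G\not\le\Alt(\Omega)$. Let $K$ be the kernel of $G$ on the blocks.

Assume first that some element of $K$ flips a nonempty proper set of blocks. Its commutator with an element inducing a suitable $3$-cycle flips exactly two blocks, and so $E\le G$. If $A$ is a transversal, we are done by the previous paragraph. Otherwise, the set $X$ of blocks contained in $A$ and the set $Y$ of blocks disjoint from $A$ are nonempty and of equal size. Choose $g\in G$ exchanging $X$ and $Y$. Flip the blocks on which $A^g$ and $\Omega\setminus A$ differ, and also one block of $X$ if parity requires it. This element of $E$ maps $A^g$ to $\Omega\setminus A$.

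In the remaining case, $K$ is central of order at most $2$, and its nonidentity element, if any, has no fixed point. We use Carmichael's presentation \cite[Section~6.3]{CM}: the group $\Alt(m)$ has generators $x_i=(i,m-1,m)$, for $i\le m-2$, and defining relations $x_i^3=(x_ix_j)^2=1$, for $i\ne j$. Lift each $x_i$ to an element $y_i\in G$ of order $3$. Any two of the lifts stabilise a common block, and hence fix its points. So $(y_iy_j)^2\in K$ is trivial, and the $y_i$ generate a group $N\cong\Alt(m)$. Being the derived subgroup of the preimage $K\times N$ of $\Alt(m)$, it is normal in $G$. As $\Alt(m-1)$ has no subgroup of index $2$, the group $N$ has two orbits of size $m$, and it induces $\Alt(m)$ on each. These orbits are blocks for $G$. Thus $(c)$ holds, and $G$ meets the upper bound. \qed

\end{document}
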